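\documentclass[runningheads,a4paper]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[margin=1in]{geometry}

\newcommand{\alg}[1]{\mbox{\sf #1}}
\newcommand{\myparagraph}[1]{\par\smallskip\par\noindent{\bf #1:~}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\best}{\mathrm{best}}

\begin{document}

\title{Subexponential Algorithms for Weighted Matching and Packing with Sets of Sublogarithmic Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Subexponential Algorithms for Weighted Matching and Packing}
\institute{}
\maketitle

\begin{abstract}
We give a deterministic algorithm for {\em Weighted $q$-Dimensional $p$-Matching} and {\em Weighted $q$-Set $p$-Packing} that runs in time $O^*(2^{o(qp)})$ whenever $q=o(\log p)$ and the weights are integers of absolute value $2^{o(qp)}$, or reals taking $o(qp)$ distinct values. Subexponential time was known for constant $q$ and integer weights from a constant range. For constant $q$ and integer weights bounded by $W$, our running time is $O^*(2^{O(p(\log\log p)^{5/2}/\sqrt{\log p})}W)$, which also improves the known exponent. The same algorithm solves Set Cover on $n$ elements in time $O^*(2^{o(n)})$ when the sets have size $o(\log n)$, extending the known range $o(\sqrt{\log n})$. For unrestricted nonnegative weights we obtain an approximation with error $2^{-o(qp)}$ in subexponential time. Exact optimization in that case remains open.
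\end{abstract}

\section{Introduction}

Our subject is the following pair of optimization problems.

\smallskip
{\noindent\underline{Weighted $q$-Dimensional $p$-Matching ($(q,p)$-WDM)}}
\begin{itemize}
\item Input: A family $\cS\subseteq U_1\times\dots\times U_q$ of tuples over disjoint universes, weights $w:\cS\to\mathbb{R}$, and an integer $p$.
\item Output: $p$ pairwise disjoint tuples of $\cS$ of largest total weight, if $p$ such tuples exist.
\end{itemize}

{\noindent\underline{Weighted $q$-Set $p$-Packing ($(q,p)$-WSP)}}
\begin{itemize}
\item Input: A family $\cS$ of $q$-element subsets of a universe $U$, weights $w:\cS\to\mathbb{R}$, and an integer $p$.
\item Output: $p$ pairwise disjoint sets of $\cS$ of largest total weight, if $p$ such sets exist.
\end{itemize}
Their unweighted versions are called $(q,p)$-DM and $(q,p)$-SP. Reading a tuple as a set turns the first problem into the second.

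We solve a slightly more general problem, {\em $(q,p,k)$-WSP}. Here the sets are nonempty and have size at most $q$. The task is to find a heaviest {\em $(p,k)$-packing}, that is, $p$ pairwise disjoint sets that cover exactly $k$ elements. We may assume $1\le p\le k\le|U|$. The choice $k=qp$ gives $(q,p)$-WSP.

Our algorithm only adds and compares weights. Write $w(\cT)=\sum_{S\in\cT}w(S)$. The weights affect the running time through the quantity
\[V=\bigl|\{w(\cT):\ \cT\subseteq\cS,\ |\cT|\le p\}\bigr|.\]
For integer weights in $[-W,W]$ we have $V\le 2pW+1$. For real weights with $m$ distinct values we have $V\le\binom{p+m}{m}$. The notation $O^*$ suppresses a polynomial in the input size, and in our bounds its degree does not depend on $q$. Logarithms are binary, and $[n]=\{1,\dots,n\}$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Reference & Type & Problem & Range of $q$ & Weights & Running time\\ \hline\hline
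Bj\"orklund et al.~\cite{bhkk} & R & DM & all & none & $O^*(2^{(q-2)p})$\\ \hline
Zehavi~\cite{zehavi} & D & WDM & all & real & $O^*(2.851^{(q-1)p})$\\
 & D & WSP & all & real & $O^*((0.563\cdot2.851^q)^p)$\\ \hline
Nederlof~\cite{nederlof} & D & WDM & all & word-size & $O^*(2^{(q-1)p+o(qp)})$\\
 & D & WSP & all & word-size & $O^*(2^{qp+o(qp)})$\\ \hline
Kundu et al.~\cite{kpsz} & D & WSP & constant & constant range & $O^*(2^{O(p(\log\log p)^4/\sqrt{\log p})})$\\ \hline
{\bf This paper} & D & WSP & constant & integers in $[-W,W]$ & $O^*(2^{O(p(\log\log p)^{5/2}/\sqrt{\log p})}W)$\\
 & D & WSP & $o(\log p)$ & integers of $o(qp)$ bits & $O^*(2^{o(qp)})$\\ \hline
\end{tabular}\smallskip
\caption{Randomized (R) and deterministic (D) algorithms. Every bound for WSP applies to WDM.}
\label{tab:known}
\end{table}

\myparagraph{Prior Work and Our Contribution}Table~\ref{tab:known} lists the bounds closest to ours. Zehavi~\cite{zehavi} used representative sets to solve $(q,p)$-WDM in time $O^*(2.851^{(q-1)p})$; see also Goyal et al.~\cite{gmpz}. Nederlof's dynamic representative sets~\cite{nederlof} lower the base to $2+o(1)$. His two rows in the table follow from his theorem on skewed circuits, where for WDM one scans $U_1$ in order as in~\cite{zehavi}.

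In October 2026, manuscripts of OpenAI~\cite{openai} and Anthropic~\cite{anthropic} refuted the Exponential Time Hypothesis (ETH). Building on them, Chen et al.~\cite{cmz} and Koana et al.~\cite{kkn} solved Set Cover with sets of bounded size in time $O^*(2^{o(n)})$. The algorithm of~\cite{kkn} allows sets of size $o(\sqrt{\log n})$. Kundu et al.~\cite{kpsz} solved $(q,p)$-SP in time subexponential in $p$ for every fixed $q$. They also handle integer weights from a fixed range, and give a $(1-\varepsilon)$-approximation for fixed $\varepsilon$. They ask what happens when $q$ grows with $p$, and whether weights given in binary can be handled exactly.

We answer both questions in part. Put $\ell=(\log k)/q$. Our main result, Theorem~\ref{thm:main}, solves $(q,p,k)$-WSP in deterministic time
\[O^*\Bigl(2^{O\left(k(\log\ell)^{5/2}/\sqrt{\ell}\right)}\cdot V\Bigr)\]
as soon as $\ell$ exceeds an absolute constant. Thus the range of $q$ with subexponential time grows from constant to $o(\log p)$, and the range of the weights grows from constant to $2^{o(qp)}$. For Set Cover we reach sets of size $o(\log n)$, just below the logarithmic size that appears in the conjecture of Krauthgamer and Trabelsi~\cite{kt}. (For Set Cover with sets of constant size, the exponent in~\cite{kkn} has a smaller power of $\log\log n$ than ours.)

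The wider range comes from the treatment of sparse instances. Known sparsification leaves about $\Delta k$ sets, where $\log\Delta$ is roughly proportional to $q$. Applying~\cite{openai,anthropic} as a black box then gives an exponent of order $k\log\Delta/\sqrt{\log k}$, as in~\cite[Lemma~4.5]{kkn}. We count packings directly, with an exponent of order $k\sqrt{\log\Delta/\log k}$ up to logarithmic factors in $\ell$.

Our proof uses no result of~\cite{openai,anthropic}. Its case $q=3$ implies that ETH fails, a fact that is entirely due to those works. We know them only through later accounts such as~\cite{kkn,kpsz}. The factor $\sqrt{\log n}$ in their bounds suggested the construction in Sections~\ref{sec:local} and~\ref{sec:count}. Its basic mechanism may well coincide with theirs, and we claim no priority for that mechanism.

The ideal result would be time $O^*(2^{q\cdot o(p)})$ for every $q$ and every weight function. We do not prove this. When $q$ is at least of order $\log p$, or when $V\ge 2^{qp}$, we have no general improvement on~\cite{nederlof}. Our constants are also far too large for practical use.

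\myparagraph{Organization}Section~\ref{sec:tools} recalls how to shrink the universe and the family. Section~\ref{sec:local} rewrites a sparse family so that it becomes local on a hypercube, and Section~\ref{sec:count} uses this to count packings. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:more} treats Set Cover and unrestricted weights.

\section{Hashing and Containers}\label{sec:tools}

The two reductions in this section are known, and we prove the versions that we need. We often use the estimate
\begin{equation}\label{eq:binom}
\binom{n}{\le x}:=\sum_{i\le x}\binom ni\le(3n/x)^x\qquad(0<x\le n).
\end{equation}

The first reduction is a form of color coding~\cite{ayz}. Koana and Kumabe~\cite[Lemma~2.1]{kk} give a sharper version. We rely on two classical constructions.
\begin{itemize}
\item In time $(|U|+m)^{O(1)}$ one can list maps $U\to[m]$ such that any two distinct elements collide under at most a $1/m$ fraction of them~\cite{cw}.
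\item In time $2^{O(t)}|U|^{O(1)}$ one can list maps $U\to[t]$ such that every set of at most $t$ elements is mapped injectively by one of them~\cite{nss}.
\end{itemize}

\begin{lemma}\label{lem:hash}
Let $2\le s\le k\le|U|$ be integers. In time $O^*(2^{O((k/s)\log s)})$ one can list maps $U\to[2sk]$ such that every $k$-element set $X\subseteq U$ is mapped injectively by one of them.
\end{lemma}

\begin{proof}
Let $t=\lfloor k/s\rfloor$. For every $h:U\to[sk]$ from the first construction, every $g:U\to[t]$ from the second, and every $B\subseteq[sk]$ with $|B|\le t$, list the map that sends $e$ to $h(e)$ if $h(e)\notin B$, and to $sk+g(e)$ otherwise. By~\eqref{eq:binom}, there are at most $(3s^2)^{k/s}$ choices of $B$.

Given $X$, some $h$ has at most $\binom k2/(sk)<k/(2s)$ colliding pairs in $X$. Let $B$ consist of the values that $h$ takes more than once on $X$. Then both $B$ and $X\cap h^{-1}(B)$ have at most $t$ elements. Choosing $g$ injective on $X\cap h^{-1}(B)$ gives a map injective on $X$.\qed
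\end{proof}

The second reduction is the sparsification of Kundu et al.~\cite[Section~2]{kpsz}, and the proof below is theirs. Koana et al.~\cite{kkn} prove a closely related container lemma.

\begin{lemma}\label{lem:cont}
Consider an instance of $(q,p,k)$-WSP with $|U|=2sk$, where $s\ge2$ and $k\ge qs$. In time $O^*(2^{O((k/s)\log s)})$ one can list subfamilies of $\cS$, each with at most $k(6s^2)^q$ sets, such that one of them contains a heaviest $(p,k)$-packing, provided that a $(p,k)$-packing exists.
\end{lemma}

\begin{proof}
Fix an order on $\cS$. Of two packings, the heavier one is {\em better}; in case of a tie, the better one contains the first set of their symmetric difference. This is a total order, and it is preserved when the same new sets are added to both packings. Let $\best(X,i)$ be the best packing of $i$ sets with union $X$, if there is one. Let $\cP$ be the best $(p,k)$-packing. Every subfamily $\cT$ of $\cP$, or of some $\best(X,i)$, equals $\best(\bigcup\cT,|\cT|)$, since otherwise it could be exchanged for a better one.

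Put $t=\lceil k/(qs)\rceil$ and $D=(6s^2)^q$. Then $k/s\le qt\le2k/s$, so by~\eqref{eq:binom} at most $D^t$ sets $X$ have $|X|\le qt$. We compute $\best(X,i)$ for these $X$ and all $i\le t$ by comparing the packings $\best(X\setminus S,i-1)\cup\{S\}$ over all $S\in\cS$ contained in $X$. If $p\le t$, we list the packings $\best(X,p)$, one of which is $\cP$.

Otherwise, let $\cL$ be the collection of all packings $\best(X,t)$. It has at most $D^t$ members and includes every subfamily of $t$ sets of $\cP$. For every subfamily $\cZ$ of a member of $\cL$, let $\cL_\cZ$ consist of the members that contain $\cZ$. We list the family $\cF_\cZ$ of sets that occur in at least $|\cL_\cZ|/D$ members of $\cL_\cZ$. Counting occurrences gives $|\cF_\cZ|\le tD\le kD$, and clearly $\cZ\subseteq\cF_\cZ$. The total time is $O^*(2^tD^{2t})$, as required.

Start from $\cZ=\emptyset$ and, while $\cP\not\subseteq\cF_\cZ$, add a set of $\cP\setminus\cF_\cZ$ to $\cZ$. Each step divides $|\cL_\cZ|$ by more than $D$. After $t$ steps we would have both $|\cL_\cZ|<1$ and $\cZ\in\cL_\cZ$. Hence the process stops earlier, with $\cP\subseteq\cF_\cZ$.\qed
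\end{proof}

\section{An Algorithm for Localizing a Sparse Family}\label{sec:local}

Following Koutis~\cite{koutis}, we give each element $e$ a variable $x_e$ and view a set as the product of its variables. Packings then correspond to multilinear products. We place all sets and elements on the vertices of a hypercube. A set will typically be far from its own elements. Nevertheless, each of its variables can be written as a combination of variables placed near the set, plus a correction. All the corrections lie in one space of small dimension.

\myparagraph{Notation}Let $|U|=n$, and let $\cF$ be a family of at most $N$ subsets of $U$, each of size at most $q$. Put $M=qN$. Let $Q=\{0,1\}^L$ and $K=2^L$. For $a,b\in Q$, we write $a\oplus b$ for the sum modulo $2$, $|a|$ for the number of ones, and $\langle a,b\rangle$ for the inner product over the integers. A {\em pair} of a family is a couple $(S,e)$ with $S$ in the family and $e\in S$.

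\begin{definition}\label{def:local}
An {\em $(L,\rho,d)$-local representation} of $\cF$ consists of a map $\loc:U\cup\cF\to Q$, rational linear forms $z_1,\dots,z_d$ in the variables $x_f$ $(f\in U)$, and, for every pair $(S,e)$, an identity with rational coefficients
\begin{equation}\label{eq:local}
x_e=\sum_{f\in U}\alpha_{S,e,f}\,x_f+\sum_{i=1}^d\beta_{S,e,i}\,z_i .
\end{equation}
We require that each vertex of $Q$ receives at most $\lceil n/K\rceil$ elements, and that $\alpha_{S,e,f}=0$ whenever $|\loc(S)\oplus\loc(f)|>\rho$.
\end{definition}

The next lemma says that a translation of the cube is a combination of short translations, up to an error of low rank. Interpolating parity on the middle layers of the cube is the device used by Alman and Williams~\cite{aw} to show that Hadamard matrices are not rigid.

\begin{lemma}\label{lem:shift}
Let $1\le\rho\le L$ be integers and let $a\in Q$. In time $2^{O(L)}$ one can compute a function $c_a:Q\to\mathbb{Q}$, with $c_a(b)=0$ for $|b|>\rho$, such that the $Q\times Q$ matrix
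\[B_a[v,u]=\mathbf{1}[u\oplus v=a]-c_a(u\oplus v)\]
has rank at most $2K\exp(-\rho^2/(2L))$.
\end{lemma}

\begin{proof}
At most $\rho+1$ integers $i$ satisfy $|i-|a|/2|\le\rho/2$. Let $R$ be a rational polynomial of degree at most $\rho$, obtained by interpolation, with $R(i)=(-1)^i$ at these integers. For $y\in Q$, substitute $y_j=(1-(-1)^{y_j})/2$ in $R(\langle y,a\rangle)$ and expand. This defines $c_a$ through
\[R(\langle y,a\rangle)=\sum_{|b|\le\rho}c_a(b)(-1)^{\langle y,b\rangle}.\]
The entry $B_a[v,u]$ depends only on $u\oplus v$. Hence the $K$ vectors $((-1)^{\langle y,u\rangle})_{u\in Q}$, for $y\in Q$, form an eigenbasis of $B_a$, with eigenvalues $(-1)^{\langle y,a\rangle}-R(\langle y,a\rangle)$. Such an eigenvalue vanishes unless $|\langle y,a\rangle-|a|/2|>\rho/2$. For uniform $y$, the number $\langle y,a\rangle$ is a sum of $|a|\le L$ independent fair bits. By Hoeffding's inequality, this deviation has probability at most $2\exp(-\rho^2/(2L))$.\qed
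\end{proof}

\myparagraph{The Algorithm}Call an element {\em heavy} if it lies in more than $M/K$ sets of $\cF$, and {\em light} otherwise. The {\em load} of a light element is the number of sets containing it, and the load of a heavy element is $0$.

\alg{Localize} first spreads the pairs with a light element evenly over $Q\times Q$. It then arranges the pairs with the same displacement $a=\loc(S)\oplus\loc(e)$ into layers, each with at most one pair per vertex. Finally, it applies Lemma~\ref{lem:shift} to each layer.

\begin{algorithm}[!ht]
\caption{\alg{Localize}$(U,\cF,N,L,\rho)$}
\begin{algorithmic}[1]
\STATE\label{st:elements} sort $U$ by nonincreasing load, and deal the elements to the vertices of $Q$ in cyclic order.
\STATE for $S\in\cF$, let $m_S\in\mathbb{Z}^Q$ count the light elements of $S$ at each vertex. Set $A_v\Leftarrow0\in\mathbb{Z}^Q$ for all $v\in Q$.
\FORALL{$S\in\cF$}
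\STATE\label{st:sets} choose $v\in Q$ minimizing $\langle A_v,m_S\rangle$. Set $\loc(S)\Leftarrow v$ and $A_v\Leftarrow A_v+m_S$.
\ENDFOR
\STATE for $a,u\in Q$, number from $1$ the pairs $(S,e)$ with $e$ light, $\loc(e)=u$ and $\loc(S)=u\oplus a$.
\STATE for $1\le j\le3M/K^2$, let $y_{a,j}(u)=x_e$ if the $j$th of these pairs is $(S,e)$, and $y_{a,j}(u)=0$ if there is no $j$th pair.
\STATE\label{st:basis} let $z_1,\dots,z_d$ be a basis of the span of the heavy variables and of the forms $\sum_uB_a[v,u]\,y_{a,j}(u)$, over all $a,j,v$.
\STATE {\bf return} $\loc$, the basis, and the identities~\eqref{eq:local} obtained in the proof of Lemma~\ref{lem:local}.
\end{algorithmic}
\end{algorithm}

\myparagraph{Correctness and Running Time}In the following bound, the size of the family is offset by a factor exponential in $\rho^2/L$. This is the source of the square root in our dependence on $q$.

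\begin{lemma}\label{lem:local}
If $K^4\le N$ and $1\le\rho\le L$, then \alg{Localize} runs in time $(n+M)^{O(1)}$ and returns an $(L,\rho,d)$-local representation with
\[d\le K+6qN\exp(-\rho^2/(2L)).\]
\end{lemma}

\begin{proof}
Step~\ref{st:elements} gives each vertex at most $\lceil n/K\rceil$ elements. The first element dealt to a vertex has load at most $M/K$. The load of each later one is at most the average load in the preceding round. The loads sum to at most $M$, so the total load at each vertex is at most $2M/K$.

Put $\bar A=\frac1K\sum_vA_v$ and $\Phi=\sum_v\|A_v-\bar A\|^2$. Placing $S$ at $v$ increases $\Phi$ by
\[2\langle A_v-\bar A,m_S\rangle+(1-1/K)\|m_S\|^2.\]
The first term is nonpositive by the choice in Step~\ref{st:sets}, and the second is at most $q^2$. At the end, therefore, $\Phi\le q^2N$. The entry $\bar A(u)$ is then the total load at $u$ divided by $K$. Since $K^2\le\sqrt N$, we get
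\[A_v(u)\le\bar A(u)+q\sqrt N\le 2M/K^2+M/K^2=3M/K^2\qquad(u,v\in Q).\]
Thus every pair with a light element receives a number $j\le3M/K^2$.

Let $(S,e)$ be such a pair, with number $j$. Put $v=\loc(S)$ and $a=v\oplus\loc(e)$. By the definition of $B_a$,
\[x_e=y_{a,j}(v\oplus a)=\sum_{u\in Q}c_a(u\oplus v)\,y_{a,j}(u)+\sum_{u\in Q}B_a[v,u]\,y_{a,j}(u).\]
Each $y_{a,j}(u)$ is zero or the variable of an element placed at $u$. So the first sum involves only elements within distance $\rho$ of $v$. The second sum lies in the span of $z_1,\dots,z_d$. This is an identity of the form~\eqref{eq:local}. If $e$ is heavy, then $x_e$ itself lies in that span, and we take all $\alpha_{S,e,f}=0$.

There are at most $K$ heavy elements. For each of the at most $3M/K$ choices of $(a,j)$, the forms in Step~\ref{st:basis} span a space of dimension at most $\mathrm{rank}(B_a)$. Lemma~\ref{lem:shift} now gives the bound on $d$. The basis and the coefficients $\beta_{S,e,i}$ are found by Gaussian elimination on a rational matrix of polynomial size.\qed
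\end{proof}

\section{An Algorithm for Counting Packings}\label{sec:count}

After substituting~\eqref{eq:local} and expanding, every term connects sets to elements by at most $k$ links, each of length at most $\rho$. If $\rho$ is much smaller than $L$, then in each term some coordinates of the cube are crossed by few links. Cutting the cube along these coordinates breaks the computation into small blocks that interact only a little. The suitable coordinates depend on the term, so we group the terms by how often they cross each coordinate.

\myparagraph{Notation}Fix an $(L,\rho,d)$-local representation of $\cF$ with $K\le n$, integers $p\le k\le n$, and an integer $1\le r\le L$. Put $\mu=\lfloor r\rho k/L\rfloor$. We wish to compute the {\em enumerator}
\[E_\cF=\sum_{(p,k)\text{-packings }\cP\subseteq\cF}Y^{w(\cP)},\]
a finite formal sum in which $Y$ may have real exponents.

For $X\subseteq U$ let $x^X=\prod_{f\in X}x_f$. For $\gamma\in\mathbb{N}^d$ let $z^\gamma=\prod_iz_i^{\gamma_i}$ and $\gamma!=\prod_i\gamma_i!$. We use the same power notation for other tuples of variables. The coefficient of a monomial $m$ in $P$ is written $[m]P$. For a polynomial $P$ in the variables $x_f$, let $\Lambda(P)$ be the sum of the coefficients of its multilinear monomials.

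Let $\cT\subseteq\cF$ consist of $p$ sets, not necessarily disjoint, whose sizes sum to $k$. A {\em routing} of $\cT$ sends each pair $(S,e)$ of $\cT$ either to an element $f$ with $\alpha_{S,e,f}\ne0$, or to one of the forms $z_i$. No element may be used twice. Let $X$ be the set of elements used, let $\gamma_i$ be the number of uses of $z_i$, and let $c$ be the product of the $k$ corresponding coefficients in~\eqref{eq:local}. Then:
\begin{itemize}
\item The {\em value} of the routing is $c\,\Lambda(x^Xz^\gamma)\,Y^{w(\cT)}$.
\item Its {\em profile} is the sum in $\mathbb{Z}^L$ of the vectors $\loc(S)\oplus\loc(f)$, over the pairs $(S,e)$ sent to an element~$f$.
\end{itemize}

A set $J$ of $r$ coordinates partitions $U\cup\cF$ into $2^r$ {\em blocks}, according to the restriction of $\loc$ to $J$. Each block contains at most $(K/2^r)\lceil n/K\rceil\le2n/2^r$ elements. The {\em crossing set} of a routing consists of the elements $f$ that receive a pair $(S,e)$ with $S$ outside the block of $f$. Given $C\subseteq U$, an element $f$ is {\em permitted} for $S$ if either $f\in C$ and $f$ is outside the block of $S$, or $f\notin C$ and $f$ is in the block of $S$.

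Finally, we introduce variables $\xi$ and $\eta$ to count sets and their sizes, $T_1,\dots,T_L$ to record the profile, and $Z_1,\dots,Z_d,\zeta_1,\dots,\zeta_d$ to handle the forms. Write $z_i=\sum_f\theta_{i,f}x_f$, and define
\[\lambda_f=\sum_{i=1}^d\theta_{i,f}\,\zeta_i,\qquad
g_{S,e}=\sum_{f\text{ permitted for }S}\alpha_{S,e,f}\,T^{\loc(S)\oplus\loc(f)}x_f+\sum_{i=1}^d\beta_{S,e,i}\,Z_i .\]

\myparagraph{The Algorithm}\alg{Count} runs over all profiles. For each one it cuts along the $r$ least crossed coordinates, and tries every small crossing set. The procedure \alg{Sweep} then processes the blocks in turn. On finishing a block, it eliminates the variables of that block, except those of the crossing set.

Polynomials are stored as sorted lists of monomials. After each operation, \alg{Sweep} discards the monomials divisible by $\xi^{p+1}$, by $\eta^{k+1}$ or by some $x_f^2$, and those of total degree more than $k$ in $\zeta$.

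\begin{algorithm}[!ht]
\caption{\alg{Count}$(\cF,w,p,k,r)$, given a local representation of $\cF$}
\begin{algorithmic}[1]
\STATE $E\Leftarrow0$.
\FORALL{$\nu\in\{0,\dots,k\}^L$ with $\sum_j\nu_j\le\rho k$}
\STATE let $J$ be a set of $r$ coordinates on which $\nu$ is smallest.
\STATE {\bf for all} $C\subseteq U$ with $|C|\le\mu$ {\bf do} $E\Leftarrow E+\alg{Sweep}(\nu,J,C)$.
\ENDFOR
\STATE {\bf return} $E$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[!ht]
\caption{\alg{Sweep}$(\nu,J,C)$}
\begin{algorithmic}[1]
\STATE $P\Leftarrow1$.
\FORALL{blocks defined by $J$}
\FORALL{sets $S$ in the block}
\STATE\label{st:mult} $P\Leftarrow P+\bigl(P\,\xi\,\eta^{|S|}\,Y^{w(S)}\bigr)\prod_{e\in S}g_{S,e}$, multiplying by one factor $g_{S,e}$ at a time.
\ENDFOR
\FORALL{elements $f\notin C$ in the block}
\STATE\label{st:elim} write $P=P_0+x_fP_1$ with $P_0,P_1$ free of $x_f$, and set $P\Leftarrow(1+\lambda_f)P_0+P_1$.
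\ENDFOR
\ENDFOR
\STATE\label{st:out} {\bf return} $\sum_\gamma\gamma!\,[\xi^p\eta^kT^\nu x^CZ^\gamma\zeta^\gamma]P$, a formal sum of powers of $Y$.
\end{algorithmic}
\end{algorithm}

\myparagraph{Correctness and Running Time}The first lemma lets us account for the forms $z_i$ one element at a time. The idea is that of Barvinok's algorithm for permanents of low rank~\cite{barvinok}.

\begin{lemma}\label{lem:lambda}
For all $X\subseteq U$ and $\gamma\in\mathbb{N}^d$, we have $\Lambda(x^Xz^\gamma)=\gamma!\,[\zeta^\gamma]\prod_{f\in U\setminus X}(1+\lambda_f)$.
\end{lemma}

\begin{proof}
As formal power series,
\[\sum_\gamma\frac{z^\gamma\zeta^\gamma}{\gamma!}=\exp\Bigl(\sum_iz_i\zeta_i\Bigr)=\prod_{f\in U}\exp(\lambda_fx_f).\]
Multiply by $x^X$ and delete the monomials divisible by some $x_f^2$. The right side becomes $x^X\prod_{f\notin X}(1+\lambda_fx_f)$. Now set every $x_f$ to $1$ and compare the coefficients of $\zeta^\gamma$.\qed
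\end{proof}

\begin{lemma}\label{lem:sweep}
$\alg{Sweep}(\nu,J,C)$ returns the total value of the routings with profile $\nu$ and crossing set $C$.
\end{lemma}

\begin{proof}
We compute modulo the squares $x_f^2$. The other discarded monomials do not affect the output. Indeed, no operation lowers the degree in $\xi$, $\eta$ or $\zeta$. Moreover, only vectors $\gamma$ of sum at most $k$ contribute in Step~\ref{st:out}, because the degree in $Z$ never exceeds the degree in $\eta$.

If $f\notin C$, then $x_f$ occurs in $g_{S,e}$ only for sets $S$ in the block of $f$. The elimination of $x_f$ commutes with multiplication by a polynomial free of $x_f$. Hence the output is unchanged if we first form the whole product
\[\prod_{S\in\cF}\Bigl(1+\xi\,\eta^{|S|}\,Y^{w(S)}\prod_{e\in S}g_{S,e}\Bigr)\]
and perform all the eliminations afterwards.

The coefficient of $\xi^p\eta^kT^\nu$ in this product is the sum of $c\,x^XZ^\gamma Y^{w(\cT)}$ over the routings with profile $\nu$ that use only permitted elements. The eliminations replace $x^X$ by
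\[x^{X\cap C}\prod_{f\notin X\cup C}(1+\lambda_f).\]
Extracting $x^C$ keeps exactly the routings with $C\subseteq X$. By Lemma~\ref{lem:lambda}, each of these contributes its value to the output. Finally, since no element is used twice, a routing has crossing set $C$ if and only if it uses only permitted elements and uses every element of $C$.\qed
\end{proof}

\begin{theorem}\label{thm:count}
\alg{Count} returns $E_\cF$. Up to a polynomial in the size of the instance and of the representation, its running time is
\[(k+1)^{2L}\cdot\binom{n}{\le\mu}\cdot2^{\mu+2n/2^r}\cdot\binom{k+d}{d}^2\cdot V.\]
\end{theorem}

\begin{proof}
Let $\cT$ consist of $p$ sets of total size $k$. The number $\Lambda(\prod_{S\in\cT}x^S)$ is $1$ if $\cT$ is a packing, and $0$ otherwise. Substitute~\eqref{eq:local} for each of the $k$ factors and expand. The terms that use an element twice vanish under $\Lambda$, and the remaining terms are the routings of $\cT$. Thus $E_\cF$ is the total value of all routings.

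The profile $\nu$ of a routing is a sum of at most $k$ binary vectors, each with at most $\rho$ ones. So \alg{Count} considers $\nu$, and the set $J$ chosen for it satisfies
\[\sum_{j\in J}\nu_j\le\frac rL\sum_{j=1}^L\nu_j\le\frac{r\rho k}{L}.\]
Every pair sent to an element in another block contributes at least $1$ to the left side. The crossing set therefore has at most $\mu$ elements. By Lemma~\ref{lem:sweep}, the value of each routing is added exactly once.

There are at most $(k+1)^L\binom{n}{\le\mu}$ calls to \alg{Sweep}. Consider a monomial of any polynomial formed during a call, including the intermediate products in Step~\ref{st:mult}.
\begin{itemize}
\item Its $x$-variables come from $C$ and the current block, which gives at most $2^{\mu+2n/2^r}$ possibilities.
\item Its degree in each of $\xi,\eta,T_1,\dots,T_L$ is at most $k$, which gives $(k+1)^{L+2}$ possibilities.
\item Its total degrees in $Z$ and in $\zeta$ are at most $k$, which gives $\binom{k+d}{d}^2$ possibilities.
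\item Its exponent of $Y$ is the weight of at most $p$ sets, which gives at most $V$ possibilities.
\end{itemize}
A call performs polynomially many additions, and polynomially many multiplications by polynomials with at most $n+d+1$ terms. Each of these takes time linear in the number of monomials, up to a polynomial factor that includes the cost of sorting (note that $V\le2^{|\cF|}$ for the instance $\cF$).

It remains to bound the size of the coefficients. The numbers $\alpha_{S,e,f}$, $\beta_{S,e,i}$ and $\theta_{i,f}$ have a common denominator of polynomial length. Each stored coefficient is a sum of at most exponentially many products of at most $2k$ of these numbers. Hence it has polynomial length too.\qed
\end{proof}

\section{An Algorithm for $(q,p)$-WDM and $(q,p)$-WSP}\label{sec:main}

We now combine the preceding three sections. A single parameter $s$ controls all the steps, and each of them costs a factor of $2^{O((k/s)\log s)}$.

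\myparagraph{Notation}Let $\ell=(\log k)/q$, and assume that $\ell\ge2^{14}$. Let $s\ge2$ be the largest power of two with $2^{12}s^2\log^3s\le\ell$. Put
\[n=2sk,\qquad N=k(6s^2)^q,\qquad L=\Bigl\lfloor\frac{\log k}4\Bigr\rfloor,\qquad r=2\log s,\qquad\rho=\Bigl\lfloor\frac L{rs}\Bigr\rfloor.\]
For a map $h:U\to[n]$, let $\cS_h$ be the family of images $h(S)$ of the sets $S\in\cS$ on which $h$ is injective. For each image we fix a heaviest such $S$ as its {\em origin}, and give the image the weight of its origin.

\myparagraph{The Algorithm}\alg{Pack} hashes the universe, sparsifies the family, and computes the enumerator of each resulting subfamily. The largest exponent that appears is the optimum. A packing of that weight is then recovered by deleting sets.

\begin{algorithm}[!ht]
\caption{\alg{Pack}$(U,\cS,w,p,k)$}
\begin{algorithmic}[1]
\FORALL{maps $h$ listed by Lemma~\ref{lem:hash}, and subfamilies $\cF\subseteq\cS_h$ listed by Lemma~\ref{lem:cont}}
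\STATE\label{st:enum} run $\alg{Localize}([n],\cF,N,L,\rho)$, and set $E_\cF\Leftarrow\alg{Count}(\cF,w,p,k,r)$.
\ENDFOR
\STATE {\bf if} all the enumerators are zero {\bf then reject}.
\STATE let $w^*$ be the largest exponent with a nonzero coefficient, and fix $h$ and $\cF$ for which it occurs.
\FORALL{$S\in\cF$}
\STATE\label{st:del} compute $E_{\cF\setminus\{S\}}$ as in Step~\ref{st:enum}. If $Y^{w^*}$ occurs in it, delete $S$ from $\cF$.
\ENDFOR
\STATE {\bf return} the origins of the sets left in $\cF$.
\end{algorithmic}
\end{algorithm}

\myparagraph{Correctness and Running Time}The following theorem is our main result.

\begin{theorem}\label{thm:main}
If $\ell=(\log k)/q\ge2^{14}$, then \alg{Pack} solves $(q,p,k)$-WSP in deterministic time
\[O^*\Bigl(2^{O\left(k(\log\ell)^{5/2}/\sqrt\ell\right)}\cdot V\Bigr),\]
where all hidden constants are absolute. With $k=qp$, this bound holds for $(q,p)$-WDM and $(q,p)$-WSP.
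\end{theorem}

\begin{proof}
We first check the hypotheses of the earlier results. From $\log k\ge2^{12}qs^2\log^3s$ we get $qs\le k$, $s\le\sqrt k$, and
\begin{equation}\label{eq:L}
L\ge(\log k)/8\ge2^9qs^2\log^3s\ge rs.
\end{equation}
Hence $1\le r\le L$ and $1\le\rho\le L$. Also $K^4\le k\le N$ and $K\le n$. Since $6s^2\le s^5$, we have $N\le ks^{5q}\le k^2$. So Lemmas~\ref{lem:hash}, \ref{lem:cont} and~\ref{lem:local} and Theorem~\ref{thm:count} all apply, and \alg{Localize} takes polynomial time.

The origins of a $(p,k)$-packing in $\cS_h$ form a $(p,k)$-packing in $\cS$ of the same weight. Conversely, suppose that $\cS$ has a $(p,k)$-packing. Some listed map $h$ is injective on the union of a heaviest one, and then $\cS_h$ has a $(p,k)$-packing that is at least as heavy. By Lemma~\ref{lem:cont}, so does some listed subfamily of $\cS_h$. Therefore \alg{Pack} rejects exactly when there is no solution, and otherwise $w^*$ is the optimum.

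The deletions in Step~\ref{st:del} preserve the existence of a packing of weight $w^*$. A set that survives belongs to every such packing in the final family. Hence the final family is itself such a packing, and the output is correct.

We turn to the running time. By~\eqref{eq:L}, we have $\rho\ge L/(2rs)=L/(4s\log s)$, and so
\[\frac{\rho^2}{2L}\ge\frac{L}{32s^2\log^2s}\ge16q\log s.\]
Using $6q\le s^{3q}$ and $N\le ks^{5q}$ in Lemma~\ref{lem:local}, we obtain
\[d\le k^{1/4}+k\,s^{8q}\,s^{-16q}\le2k/s.\]
Moreover, $\mu\le r\rho k/L\le k/s$ and $2n/2^r=4k/s$. By~\eqref{eq:binom}, the factors in Theorem~\ref{thm:count} satisfy
\[\binom{n}{\le\mu}\le(6s^2)^{k/s},\qquad2^{\mu+2n/2^r}\le2^{5k/s},\qquad\binom{k+d}{d}\le\binom{2k}{\le2k/s}\le(3s)^{2k/s}.\]
Also $(k+1)^{2L}=2^{O(\log^2k)}=2^{O(k/s)}$, because $s\le\sqrt k$. Thus one enumerator takes time $O^*(2^{O((k/s)\log s)}V)$. By Lemmas~\ref{lem:hash} and~\ref{lem:cont}, a bound of the same form holds for the whole algorithm.

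Finally, $2s\le\ell$, and the maximality of $s$ gives $2^{14}s^2\log^3(2s)>\ell$. It follows that $(\log s)/s\le2^7(\log\ell)^{5/2}/\sqrt\ell$.\qed
\end{proof}

\begin{corollary}\label{cor:main}
The following deterministic bounds hold for $(q,p)$-WDM and $(q,p)$-WSP.
\begin{enumerate}
\item For every $\varepsilon>0$ there is $\delta>0$ such that the instances with $q\le\delta\log p$ can be solved in time $O^*((1+\varepsilon)^{qp}V)$.
\item If $q=o(\log p)$, and the weights are integers of absolute value $2^{o(qp)}$ or reals with $o(qp)$ distinct values, then time $O^*(2^{o(qp)})$ suffices.
\item For constant $q$ and integer weights in $[-W,W]$, where $W\ge1$, time $O^*(2^{O(p(\log\log p)^{5/2}/\sqrt{\log p})}W)$ suffices.
\end{enumerate}
\end{corollary}

\begin{proof}
With $k=qp$ we have $\ell\ge(\log p)/q$, and $(\log\ell)^{5/2}/\sqrt\ell$ tends to $0$ as $\ell$ grows. This proves the first item. For the second, use $V\le2pW+1$ for integer weights. For $m=o(k)$ distinct values, use $V\le\binom{k+m}{m}=2^{o(k)}$. For the third, $\ell=\Theta(\log p)$, and the finitely many values of $p$ with $\ell<2^{14}$ are handled by the algorithm of~\cite{zehavi}.\qed
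\end{proof}

\section{Set Cover and Unrestricted Weights}\label{sec:more}

We apply Theorem~\ref{thm:main} first to covering, and then to weight functions for which $V$ is large. We close with the cases that it leaves open.

\myparagraph{Set Cover}The input is a family of subsets of an $n$-element universe, with nonnegative costs. The task is to find a cheapest subfamily that covers the universe.

\begin{corollary}
Set Cover with sets of size at most $q=o(\log n)$ and integer costs at most $2^{o(n)}$ can be solved in deterministic time $O^*(2^{o(n)})$.
\end{corollary}

\begin{proof}
Add all nonempty subsets of the input sets, and give each the least cost of an input set containing it. This enlarges the family by a factor of at most $2^q=n^{o(1)}$. A cover yields a partition of the universe into sets of the new family, of no greater cost, and the converse also holds. Negate the costs, and apply Theorem~\ref{thm:main} with $k=n$ for each $p\in[n]$.\qed
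\end{proof}

\myparagraph{Unrestricted Weights}Since the running time is linear in $V$, we can afford to round the weights very finely. The second item below uses the winner-gap argument of Beier and V\"ocking~\cite{bv}.

\begin{corollary}
Let $q=o(\log p)$, and let $0<\varepsilon<1$ be part of the input. The following hold for $(q,p)$-WDM and $(q,p)$-WSP.
\begin{enumerate}
\item For nonnegative rational weights, a solution of weight at least $1-\varepsilon$ times the optimum can be found in deterministic time $O^*(2^{o(qp)}/\varepsilon)$.
\item Suppose that the weights are independent random numbers in $[0,1]$, with densities bounded by a given $\phi$. For every family $\cS$, a deterministic algorithm running in time $O^*(2^{o(qp)}\phi/\varepsilon)$ solves the problem exactly with probability at least $1-\varepsilon$ over the weights.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first item, try each possible value $w_0$ of the largest weight in an optimal solution, and delete the heavier sets. If $w_0=0$, the remaining instance is unweighted. Otherwise, round the weights down to multiples of $\varepsilon w_0/p$. Then $V\le p^2/\varepsilon+1$, and each solution loses at most $\varepsilon w_0$. For the correct guess, $w_0$ is at most the optimum.

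For the second item, put $g=\varepsilon/(2\phi|\cS|)$. Fix a set $S$ and all the other weights. Suppose that there are solutions both with and without $S$. The best weight with $S$ minus the best weight without $S$ equals $w(S)$ plus a constant, so it lies in $[-g,g]$ with probability at most $2g\phi$. If the two heaviest solutions differ in weight by at most $g$, then this event occurs for any set in their symmetric difference. Hence, with probability at least $1-\varepsilon$, the optimum exceeds every other solution by more than $g$. In that case it remains the unique optimum after the weights are rounded down to multiples of $g/p$. The rounded instance has $V\le p^2/g+1$.\qed
\end{proof}

\myparagraph{The Remaining Cases}The condition on $q$ enters through Lemma~\ref{lem:local}. The cube has dimension $L=O(\log k)$, while the radius $\rho$ must be of order at least $\sqrt{qL}$. Once $q$ is of order $\log k$, the radius is no longer negligible compared with $L$. For Set Cover with no bound on the size of the sets, time $O^*(2^{o(n)})$ is possible if and only if $\mathrm{FPT}=\mathrm{W}[1]$~\cite{kk}.

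The factor $V$ enters because \alg{Count} keeps every total weight. Routings of families that are not packings disappear only by cancellation, so the procedure cannot retain just the heaviest term of each kind. Whether $(3,p)$-WDM with arbitrary weights can be solved exactly in time $O^*(2^{o(p)})$ remains open.

\begin{thebibliography}{99}

\bibitem{aw} Alman, J., Williams, R.: Probabilistic rank and matrix rigidity. In: Proc. STOC (2017)

\bibitem{ayz} Alon, N., Yuster, R., Zwick, U.: Color-coding. J. ACM 42(4), 844--856 (1995)

\bibitem{barvinok} Barvinok, A.I.: Two algorithmic results for the traveling salesman problem. Math. Oper. Res. 21(1), 65--84 (1996)

\bibitem{bv} Beier, R., V\"ocking, B.: Typical properties of winners and losers in discrete optimization. SIAM J. Comput. 35(4), 855--881 (2006)

\bibitem{bhkk} Bj\"orklund, A., Husfeldt, T., Kaski, P., Koivisto, M.: Narrow sieves for parameterized paths and packings. J. Comput. Syst. Sci. 87, 119--139 (2017)

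\bibitem{cw} Carter, J.L., Wegman, M.N.: Universal classes of hash functions. J. Comput. Syst. Sci. 18(2), 143--154 (1979)

\bibitem{cmz} Chen, L., Mao, Y., Zhang, G.: Refuting the Set Cover Conjecture via decision sparsification. arXiv:2612.05587 (2026)

\bibitem{anthropic} Claude (Anthropic): A $2^{o(n)}$ time algorithm for 3-SAT. Manuscript (October 2026)

\bibitem{gmpz} Goyal, P., Misra, N., Panolan, F., Zehavi, M.: Deterministic algorithms for matching and packing problems based on representative sets. SIAM J. Discrete Math. 29(4), 1815--1836 (2015)

\bibitem{kk} Koana, T., Kumabe, S.: On problems exactly as hard as FPT = W[1]. arXiv:2612.10657 (2026)

\bibitem{kkn} Koana, T., Kumabe, S., Nederlof, J.: Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927 (2026)

\bibitem{koutis} Koutis, I.: Faster algebraic algorithms for path and packing problems. In: Proc. ICALP (2008)

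\bibitem{kt} Krauthgamer, R., Trabelsi, O.: The Set Cover Conjecture and subgraph isomorphism with a tree pattern. In: Proc. STACS (2019)

\bibitem{kpsz} Kundu, M., Panolan, F., Saurabh, S., Zehavi, M.: After ETH: Canonical sparsification for set packing and covering. arXiv:2612.10660 (2026)

\bibitem{nss} Naor, M., Schulman, L.J., Srinivasan, A.: Splitters and near-optimal derandomization. In: Proc. FOCS (1995)

\bibitem{nederlof} Nederlof, J.: Weighted $k$-Path and other problems in almost $O^*(2^k)$ deterministic time via dynamic representative sets. arXiv:2512.08583 (2025)

\bibitem{openai} OpenAI: The Exponential Time Hypothesis is false. Preprint (October 2026)

\bibitem{zehavi} Zehavi, M.: Deterministic parameterized algorithms for matching and packing problems. arXiv:1311.0484 (2013)

\end{thebibliography}

\end{document}
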